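# Dirac operators with general Coulomb-type singularities: classification of self-adjoint extensions and the sharp threshold for their existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassano and Pizzichillo classified the self-adjoint realizations of the Dirac operator for a three-parameter family of spherically symmetric Coulomb-type potentials. We treat arbitrary measurable Hermitian potentials with $|V(x)|\le C/|x|$. For $C\le1$, including the critical value, the deficiency indices are equal and at most $7$, and we describe all self-adjoint extensions by boundary conditions at the origin. The constant $1$ is sharp: for every $C>1$ there is such a potential with no self-adjoint realization. For potentials homogeneous of degree $-1$, we obtain the classification for every $C$ and every bounded angular profile. We also construct the distinguished extension at critical coupling for a class containing all electrostatic potentials.

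## 1. Introduction and results

On $L^2(\mathbb R^3;\mathbb C^4)$ consider
$$H=-i\alpha\cdot\nabla+m\beta+V,\qquad V(x)=\frac{A(x)}{|x|},\qquad C:=\operatorname*{ess\,sup}_x|A(x)|<\infty .$$
Here $\alpha_j=\sigma_1\otimes\sigma_j$ and $\beta=\sigma_3\otimes1$ are the standard Dirac matrices, $m\in\mathbb R$, $A$ is measurable and Hermitian, and $|A(x)|$ is the operator norm. We call $V$ *electrostatic* if each $A(x)$ is a multiple of the identity.

Let $H_{\min}$ be the closure of $H$ on $C_c^\infty(\mathbb R^3\setminus\{0\})^4$. Denote its domain by $D_{\min}$, the domain of its adjoint by $D_{\max}$, and its deficiency indices by $n_\pm$. Put
$$r=|x|,\quad \omega=x/r,\quad \Sigma_j=1\otimes\sigma_j,\quad J=\alpha\cdot\omega,\quad K=1+\Sigma\cdot(-ix\times\nabla).$$
The flux at the origin is the Hermitian form
$$[\psi,\varphi]=\lim_{r\to0}\int_{|x|=r}\psi^*J\varphi\,dS,\qquad \psi,\varphi\in D_{\max}.$$

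### Previous results

For
$$A=\nu+\mu\beta-i\lambda J\beta,\qquad \nu,\mu,\lambda\in\mathbb R, \tag{1}$$
Cassano and Pizzichillo [CP1] classified the extensions in each partial wave, building on Arai [Ar]. In [CP2] they classified all extensions, including those that mix partial waves. Other results on explicit radial models are in [GM, DR]. Xia [Xi] treated electrostatic potentials for which $A$ has a limit at $0$.

For general $A$, the operator is essentially self-adjoint if $C\le1/2$, and this constant is sharp [Ar]. If $C<1$, there is a distinguished extension with domain $\{\psi\in D_{\max}:r^{-1/2}\psi\in L^2\}$ [Ne, Ka, ADV]. At $C=1$, distinguished extensions are known in special cases, notably for electrostatic potentials with a suitable upper bound [EL, ELS]; see also [DES].

Two gaps are recorded in this literature. According to [CP2], no classification is available for general $A$, even when $C<1$. According to [CPV], no definition of a distinguished extension is available for general $A$ when $C=1$.

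### New results

The first theorem assumes no symmetry, homogeneity, sign or regularity.

**Theorem 1.** *Let $C\le1$.*

*(a) The deficiency indices are equal, $n_+=n_-=n$, and*
$$n<\frac{8}{3-2C}.$$
*In particular $n\le7$. If $V$ is electrostatic, then $n\in\{0,2,4\}$.*

*(b) There are $\phi_1,\dots,\phi_n,\eta_1,\dots,\eta_n\in D_{\max}$, all solving $(-i\alpha\cdot\nabla+V)\psi=0$ in a punctured neighbourhood of $0$, such that every $\psi\in D_{\max}$ has a unique expansion*
$$\psi=\psi_0+\sum_{j=1}^n(a_j\phi_j+b_j\eta_j),\qquad\psi_0\in D_{\min}.$$
*The coefficients are $a_j=-i[\eta_j,\psi]$ and $b_j=i[\phi_j,\psi]$. The self-adjoint extensions of $H_{\min}$ correspond bijectively to the boundary conditions*
$$b-ia=\mathcal U(b+ia),\qquad \mathcal U\in U(n).$$

The electrostatic bound $4$ is attained by $V=-1/r$. I do not know the best bound for matrix potentials; it lies between $4$ and $7$. The hypothesis $C\le1$ is optimal:

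**Theorem 2.** *For every $\varepsilon>0$ there is a Hermitian potential $V$, smooth on $\mathbb R^3\setminus\{0\}$, with*
$$|V(x)|\le\frac{1+\varepsilon}{|x|},\qquad |\partial^\gamma V(x)|\le c_\gamma|x|^{-1-|\gamma|}\quad\text{for all }\gamma,$$
*such that $(n_+,n_-)=(2,0)$. Thus $H_{\min}$ has no self-adjoint extension in $L^2(\mathbb R^3;\mathbb C^4)$.*

Above the threshold some structure is therefore needed. Homogeneity alone is enough.

**Theorem 3.** *Let $A=A(\omega)$, with $C$ arbitrary. The operator $B=K-iJA$ on $L^2(S^2;\mathbb C^4)$ has compact resolvent. Let $E$ be the sum of its generalized eigenspaces with $|\operatorname{Re}z|<1/2$, and let $P$ be the corresponding Riesz projection.*

*(a) We have $n_+=n_-=n=\frac12\dim E<8C^2+2$. The form $\langle a,Jb\rangle$ has signature $(n,n)$ on $E$.*

*(b) There is a surjective linear map $\Gamma:D_{\max}\to E$ with kernel $D_{\min}$ such that*
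$$P\big(r\psi(r\,\cdot)\big)=r^B\Gamma\psi+o(r^{1/2})\quad(r\to0),\qquad [\psi,\varphi]=\langle\Gamma\psi,J\Gamma\varphi\rangle .$$
*The self-adjoint domains are exactly the spaces $\Gamma^{-1}\Lambda$, where $\Lambda\subset E$ is an $n$-dimensional subspace on which the form vanishes.*

*(c) $D_{\min}=H^1(\mathbb R^3)^4$ if and only if $B$ has no eigenvalue with $\operatorname{Re}z=1/2$.*

For the family (1), $B$ acts in the partial wave $k$ of [CP1] as
$$\begin{pmatrix}-(k+\lambda)&\mu-\nu\\ \mu+\nu&k+\lambda\end{pmatrix}.$$
Its square is the scalar $(k+\lambda)^2+\mu^2-\nu^2$. So Theorem 3 contains the classifications of [CP1, Theorems 1.1–1.3] and [CP2]: their power, logarithmic and oscillatory asymptotics are the three forms of $r^B$. The order $C^2$ in (a) is optimal, since $n\sim2\nu^2$ for $A=\nu\to\infty$.

For smooth $A$, the description of $D_{\max}/D_{\min}$ and its signature by indicial roots belongs to the general theory of cone operators [Le, Kr], and I claim no novelty for that mechanism. Theorem 3 gives a direct treatment of measurable profiles and an explicit bound on $n$.

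For the last result, define
$$D_{\rm fin}=\Big\{\psi\in D_{\max}:\ \int_{|x|=r}\psi^*K\psi\,dS\ \text{ stays bounded as }r\to0\Big\}.$$
The integral is an $H^{1/2}$–$H^{-1/2}$ pairing.

**Theorem 4.** *Let $C\le1$. Then $D_{\rm fin}$ contains the domain of a self-adjoint extension. Suppose in addition that one of the following holds almost everywhere:*

1. *$A$ commutes with $J$, as it does for every electrostatic potential;*
2. *$A\le1-\delta$ for some $\delta>0$;*
3. *$A\ge-1+\delta$ for some $\delta>0$.*

*Then $H$ is self-adjoint on $D_{\rm fin}$.*

*Moreover, let $\theta_j:\mathbb R^3\to[0,1]$ be measurable, with $\theta_j\to1$ a.e., and suppose that each $\theta_j|A|$ has essential supremum less than $1$ on some neighbourhood of $0$. Then the distinguished realizations for $\theta_jV$ converge to $H|_{D_{\rm fin}}$ in the strong resolvent sense.*

This covers critical electrostatic potentials that change sign arbitrarily near the singularity. The approximation statement includes cut-offs and the limit $sV$, $s\uparrow1$. Some extra hypothesis is necessary, as the example $A=-iJ\beta$ of [CP1] shows; see the end of Section 5.

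## 2. Preliminaries

Inner products are linear in the second argument, and $c$ denotes a positive constant that may change. A bounded Hermitian perturbation changes neither $D_{\min}$, nor $D_{\max}$, nor the flux. We may therefore take $m=0$ when studying domains.

Fix a smooth radial cut-off $\chi$, supported in $r<1$ and equal to $1$ near $0$. Hardy's inequality and the density of $C_c^\infty(\mathbb R^3\setminus\{0\})$ in $H^1$ give $H^1\subset D_{\min}$. Also $(1-\chi)D_{\max}\subset H^1$.

Let $\mathfrak h=L^2(S^2;\mathbb C^4)$. We use the following facts from [Th, §4.6]. The operator $K$ is self-adjoint on $H^1(S^2)^4$. Its spectrum consists of the eigenvalues $k\in\mathbb Z\setminus\{0\}$, with multiplicities $4|k|$. Furthermore,
$$J=J^*=J^{-1},\qquad JK=-KJ,\qquad -i\alpha\cdot\nabla=-iJ\Big(\partial_r+\frac{1-K}{r}\Big).$$

Throughout, we identify $\psi$ with the $\mathfrak h$-valued function
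$$u(t)=r\psi(r\,\cdot),\qquad r=e^{-t}.$$
Set $W=-iJA$ and $L=\partial_t+K+W$. Then $H\psi=r^{-2}iJLu$, so
$$\|\psi\|^2=\int e^{-t}\|u\|^2dt,\qquad \|H\psi\|^2=\int e^{t}\|Lu\|^2dt. \tag{2}$$

**Regularity.** Write $X=H^1(\mathbb R\times S^2)^4$. Take the Fourier transform in $t$ and expand in eigenvectors of $K$. This shows that if $v$ and $(\partial_t+K)v$ are in $L^2$, then $v\in X$ and
$$\|(\partial_t+K)v\|_{L^2}^2=\|v'\|_{L^2}^2+\|Kv\|_{L^2}^2.$$
It also shows that $\partial_t+K:X\to L^2$ is bijective, and that its inverse has norm $1$ on $L^2$. Since $W$ is bounded, we obtain, for locally square-integrable $u$ and $Lu$ and a locally Lipschitz weight $w(t)$,
$$wu,\ w'u,\ wLu\in L^2\quad\Longrightarrow\quad wu\in X. \tag{3}$$
Elements of $X$ are continuous with values in $D(|K|^{1/2})$ and tend to zero there as $t\to\pm\infty$. A spinor $\psi$ of bounded support is in $H^1(\mathbb R^3)^4$ exactly when $e^{t/2}u\in X$.

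**The boundary form.** Since $J(K+W)$ is skew-symmetric,
$$\tfrac{d}{dt}\langle u,Jv\rangle=\langle Lu,Jv\rangle+\langle u,JLv\rangle. \tag{4}$$
For $u,v\in D_{\max}$ the right side is integrable by (2). The limit of $\langle u,Jv\rangle$ at $-\infty$ is zero, again by (2). Hence
$$[u,v]=\lim_{t\to\infty}\langle u(t),Jv(t)\rangle\ \text{ exists},\qquad \langle\psi,H\varphi\rangle-\langle H\psi,\varphi\rangle=i[\psi,\varphi].$$
By von Neumann's theory, $D_{\min}$ is the radical of this form, and the induced form on $D_{\max}/D_{\min}$ has signature $(n_+,n_-)$. Self-adjoint extensions correspond to the subspaces of the quotient that equal their orthogonal complement for this form.

## 3. Proof of Theorem 1

After a bounded perturbation we may assume that $A=0$ for $t<0$.

### 3.1. An auxiliary operator

Put $\rho(t)=\min(1,e^{-t})$ and $\mathcal H=L^2(\mathbb R,\rho\,dt;\mathfrak h)$. Let $T$ be the closure in $\mathcal H$ of the symmetric operator $\rho^{-1}iJL$ on $C_c^\infty(\mathbb R\times S^2)^4$. Then
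$$D(T^*)=\{u\in\mathcal H:\rho^{-1}Lu\in\mathcal H\}.$$
By (3), $\rho^{1/2}u\in X$ for $u\in D(T^*)$. There is thus no boundary term at $-\infty$, and
$$\langle u,T^*v\rangle_{\mathcal H}-\langle T^*u,v\rangle_{\mathcal H}=i[u,v]. \tag{5}$$
By (2), $D(T^*)$ and $D_{\max}$ have the same elements supported in $t>0$. In each case the minimal domain is the radical of the flux. Therefore multiplication by $\chi$ induces a flux-preserving isomorphism
$$D(T^*)/D(T)\cong D_{\max}/D_{\min}.$$
It suffices to study $T$.

For $u\in D(T^*)$ define
$$Q_u(t)=-\langle u(t),Ku(t)\rangle,$$
$$e_u(t)=\|u'\|^2+\|(K^2-1)^{1/2}u\|^2+\|(1-A^2)^{1/2}u\|^2,\qquad q(u)=\int_{\mathbb R}e_u\,dt .$$
The hypothesis $C\le1$ enters here, through $1-A^2\ge0$. The function $Q_u$ is locally absolutely continuous, with $Q_u'=-2\operatorname{Re}\langle u',Ku\rangle$ and $Q_u(-\infty)=0$. Taking squared norms in $u'+Ku=Lu-Wu$ gives
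$$e_u=Q_u'+\|Lu\|^2-2\operatorname{Re}\langle Lu,Wu\rangle. \tag{6}$$
This is a local form of the Kato–Nenciu inequality with its remainder retained; compare [ADV, CP2].

**Lemma 5.** *If $u\in X\cap D(T^*)$ and $g=T^*u$, then $\|u\|_{\mathcal H}\le7\|g\|_{\mathcal H}$ and $q(u)\le15\|g\|_{\mathcal H}^2$.*

*Proof.* Since $\|Lu(t)\|=\rho(t)\|g(t)\|$, integration of (6) gives
$$q(u)\le\|g\|_{\mathcal H}^2+2\|g\|_{\mathcal H}\|u\|_{\mathcal H}.$$
Let $q_-$ and $q_+$ be the integrals of $e_u$ over $t<0$ and $t>0$. As $A=0$ for $t<0$,
$$\|u(0)\|^2\le\int_{-\infty}^0\big(\|u\|^2+\|u'\|^2\big)dt\le q_- .$$
For $t>0$ we get $\|u(t)\|^2\le(\sqrt{q_-}+\sqrt{tq_+})^2\le(1+t)q(u)$. Hence $\|u\|^2_{\mathcal H}\le3q(u)$. Combining this with the first inequality proves the lemma. ∎

### 3.2. Existence of a self-adjoint extension

For $0\le s<1$, the operator $L_s=\partial_t+K+sW:X\to L^2$ is bijective by a Neumann series. Define
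$$R_sg=(iJL_s)^{-1}(\rho g),\qquad g\in\mathcal H .$$
Since $iJL_s$ is symmetric on $X$, $R_s$ is symmetric on $\mathcal H$. Apply Lemma 5 to $sA$, whose form $q$ dominates that of $A$. This gives $\|R_s\|\le7$ and $q(R_sg)\le15\|g\|_{\mathcal H}^2$.

Let $R$ be a weak operator limit along a sequence $s\uparrow1$. Passing to the limit in distributions gives $T^*R=1$. So $R$ is bounded, self-adjoint and injective, and $T_0=R^{-1}$ is a self-adjoint restriction of $T^*$. Hence $T\subset T_0$. Weak lower semicontinuity of the three $L^2$ norms in $q$ gives
$$q(u)<\infty\qquad\text{for all }u\in D(T_0). \tag{7}$$
Since $0$ lies in the resolvent set of $T_0$, it is a point of regular type for $T$. Therefore
$$n_+=n_-=\dim\mathcal N,\qquad \mathcal N:=\ker T^* .$$

### 3.3. The dimension bound

We estimate the growth of a Gram determinant, as in dimension bounds for harmonic functions [Li]. Here the form that works is $Q$.

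Let $\mathcal M\subset\mathcal N$ have finite dimension $d\ge1$. For $u\in\mathcal M$, (6) gives
$$Q_u(t)=\int_{-\infty}^te_u\ge\int_{-\infty}^t\|u'\|^2 .$$
Thus $Q_u(t)=0$ only if $u$ vanishes on $(-\infty,t)$. Since $d$ is finite, the form $u\mapsto Q_u(t)$ is positive definite on $\mathcal M$ for all large $t$.

Let $G(t)$ be its matrix in a fixed basis. Because $\rho^{1/2}u\in X$, we have $\int_0^\infty e^{-t}\operatorname{tr}G\,dt<\infty$. Also $\operatorname{tr}G\ge d(\det G)^{1/d}$. Consequently, for any constant $\gamma$,
$$\tfrac12(\log\det G)'\ge\gamma\ \text{ for a.e. large }t\quad\Longrightarrow\quad\gamma<d/2. \tag{8}$$

Fix a large $t$ outside a null set. Evaluation at $t$ is injective on $\mathcal M$. Choose a basis $u_1,\dots,u_d$ that diagonalizes $Q(t)$ and for which the vectors $x_i=u_i(t)$ are orthonormal. Put
$$\mu_i=-\langle x_i,Kx_i\rangle,\qquad \kappa_i=\|Kx_i\| .$$
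Then $0<\mu_i\le\kappa_i$ and $\kappa_i\ge1\ge C$. The quantity $(\log\det G)'=\operatorname{tr}(G^{-1}G')$ does not depend on the basis. Using $u_i'=-(K+W)u_i$, we find
$$\tfrac12(\log\det G)'=\sum_i\frac{\kappa_i^2+\operatorname{Re}\langle Wx_i,Kx_i\rangle}{\mu_i}\ \ge\ \sum_i(\kappa_i-C). \tag{9}$$

By (4), $\langle u_i,Ju_j\rangle$ is constant, and it vanishes at $-\infty$. So $x_1,\dots,x_d,Jx_1,\dots,Jx_d$ are orthonormal. The orthogonal projection $\Pi$ onto $\ker(K^2-1)$ has rank $8$ and commutes with $J$. With $p_i=\|\Pi x_i\|^2\in[0,1]$, it follows that
$$\sum_ip_i\le4,\qquad \kappa_i\ge\sqrt{4-3p_i}\ge2-p_i .$$
Now (8) and (9) give $(2-C)d-4<d/2$, that is, $d<8/(3-2C)$. Since $\mathcal M$ was arbitrary, the same bound holds for $\dim\mathcal N$.

**Electrostatic potentials.** In this case $W$ is skew-adjoint. With $s_i=\|(K+\mu_i)x_i\|=(\kappa_i^2-\mu_i^2)^{1/2}$, we therefore have $\operatorname{Re}\langle Wx_i,Kx_i\rangle\ge-s_i$. By Cauchy–Schwarz in $\mathbb R^2$,
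$$\mu_i\sqrt{\kappa_i^2-1}+s_i\le\kappa_i^2 .$$
The $i$-th fraction in (9) is thus at least $\sqrt{\kappa_i^2-1}\ge\sqrt3(1-p_i)$. By (8), $\sqrt3(d-4)<d/2$, so $n\le5$.

The antiunitary map $\Theta u=i\Sigma_2\bar u$ commutes with $K$, $iJ$ and $A$. It therefore preserves $\mathcal N$. Since $\Theta^2=-1$, the dimension $n$ is even (Kramers degeneracy). This proves (a).

### 3.4. Boundary conditions

Choose $t_0>0$ so that restriction to $(-\infty,t_0)$ is injective on $\mathcal N$. Choose a basis $\phi_j$ of $\mathcal N$ for which the functions $g_j=1_{\{t<t_0\}}\phi_j$ are orthonormal in $\mathcal H$. Put $\eta_j=Rg_j$. Then $L\phi_j=L\eta_j=0$ for $t>t_0$. By (5) and the symmetry of $R$,
$$[\phi_j,\phi_k]=[\eta_j,\eta_k]=0,\qquad i[\phi_j,\eta_k]=\delta_{jk}.$$
These $2n$ functions are therefore independent modulo $D(T)$. They form a basis of $D(T^*)/D(T)$, which has dimension $2n$.

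Multiplying them by $\chi$ gives the expansion and the coefficient formulas in (b). In these coordinates,
$$i[\psi,\tilde\psi]=\langle a,\tilde b\rangle-\langle b,\tilde a\rangle,\qquad 2[\psi,\psi]=|b+ia|^2-|b-ia|^2 .$$
The $n$-dimensional null subspaces of this form are exactly the graphs $b-ia=\mathcal U(b+ia)$ with $\mathcal U$ unitary. ∎

## 4. Proof of Theorem 4

We keep the notation of Section 3. For $u\in D(T^*)$, the last two terms of (6) are integrable. Hence $Q_u$ is bounded at $+\infty$ if and only if $q(u)<\infty$, and
$$D_{\rm fin}=\{u\in D_{\max}:q(\chi u)<\infty\}.$$
This is a linear space. By (7) it contains the self-adjoint domain corresponding to $T_0$, which is the domain $a=0$ in Theorem 1. To prove self-adjointness on $D_{\rm fin}$, it suffices by polarization to show that $q(u)<\infty$ implies $[u,u]=0$.

For scalar functions write $F_1\approx F_2$ if $(F_1-F_2)/t\in L^1(1,\infty)$. Since $u'\in L^2$, Hardy's inequality gives $\|u\|/t\in L^2(1,\infty)$. So $\|u\|\,\|v\|\approx0$ whenever $v\in L^2$.

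Put $N=(K^2-1)^{1/2}$, which commutes with $J$. Both $Nu$ and $Ku+Wu=Lu-u'$ are in $L^2$. Therefore
$$\langle Au,JAu\rangle=\langle Wu,JWu\rangle\approx\langle Ku,JKu\rangle=-\langle u,Ju\rangle-\langle Nu,JNu\rangle\approx-\langle u,Ju\rangle .$$
On the other hand, each of the three hypotheses gives $\langle Au,JAu\rangle\approx\langle u,Ju\rangle$:

- In case 1, the difference is $-\langle(1-A^2)u,Ju\rangle$, and $(1-A^2)u\in L^2$.
- In case 2, $(1+A)^2\le(2/\delta)(1-A^2)$ for $t>0$, so $Au+u\in L^2$.
- In case 3, likewise $Au-u\in L^2$.

Thus $\langle u,Ju\rangle/t$ is integrable at infinity. The limit $[u,u]$ must then be zero.

For the convergence statement, restore the original $m$ and $V$. Each $\theta_jV$ is a bounded perturbation of a potential with $C<1$. Its distinguished realization $H_j$ is therefore defined, and has domain contained in $\{r^{-1/2}\psi\in L^2\}$ [ADV].

Let $z=\pm i$, $g\in L^2$ and $\psi_j=(H_j-z)^{-1}g$. The corresponding $u_j$ is in $L^2(dt)$, so $\chi u_j\in X$ by (3). The sequences $\psi_j$ and $H_j\psi_j$ are bounded in $L^2$. Lemma 5, applied to $\theta_jA1_{\{r<1\}}$, gives $\sup_jq(\chi u_j)<\infty$, since replacing $A$ by $\theta_jA$ increases $q$.

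Every weak limit point $\psi$ of $\psi_j$ solves $(H-z)\psi=g$ away from $0$. It lies in $D_{\rm fin}$ by lower semicontinuity. So the resolvents at $\pm i$ converge weakly to those of the self-adjoint operator $H|_{D_{\rm fin}}$. The resolvent identity then gives $\|\psi_j\|\to\|\psi\|$, and hence strong convergence. ∎

## 5. Proof of Theorem 2

Unequal deficiency indices are known for ordinary differential operators with complex coefficients [Mc]. Here we must produce them within the bound $|A|\le1+\varepsilon$, and we do so by treating $A$ as a control. We may assume $\varepsilon<1/2$.

### 5.1. Reduction to a $4\times4$ system

Put $\gamma_5=\sigma_1\otimes1$. We use
$$A=\nu(t)+a(t)\gamma_5+b(t)\,\Sigma\cdot\omega-i\lambda(t)J\beta ,$$
with real coefficients taking values in the convex set
$$\Omega=\{(\nu,a,b,\lambda):|\nu|+|a|+|b|+|\lambda|\le1+\varepsilon\}.$$
These matrices are Hermitian, satisfy $|A|\le1+\varepsilon$, and commute with $K^2$.

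On the reducing subspace $|K|\ge2$, formula (2) with $w=e^{t/2}u$ gives
$$\|\alpha\cdot\nabla\psi\|=\|(\partial_t+K-\tfrac12)w\|_{L^2}\ge\tfrac32\|w\|_{L^2}=\tfrac32\|\psi/r\| .$$
By Kato–Rellich, this part of $H$ is essentially self-adjoint.

The space $\ker(K^2-1)$ is the orthogonal sum of the two invariant blocks
$$\mathbb C^2\otimes\operatorname{span}\{\xi,(\sigma\cdot\omega)\xi\},\qquad \xi=e_1,e_2 ,$$
where $e_1,e_2$ is the standard basis of $\mathbb C^2$. Identify each block with $\mathbb C^2\otimes\mathbb C^2$ using the displayed basis, normalized. Then
$$K=1\otimes\sigma_3,\qquad \Sigma\cdot\omega=1\otimes\sigma_1,\qquad J=\sigma_1\otimes\sigma_1 .$$
On both blocks $L=\partial_t+B$, where
$$B(\nu,a,b,\lambda)=1\otimes\sigma_3-i\nu\,\sigma_1\otimes\sigma_1-ia\,1\otimes\sigma_1-ib\,\sigma_1\otimes1-\lambda\,\sigma_3\otimes1 .$$
It suffices to arrange that the flux has signature $(1,0)$ on one block.

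Each $B$ is traceless and satisfies $B^*J+JB=0$. So the propagators of $U'=-BU$ lie in the connected Lie group
$$\mathcal G=\{g:g^*Jg=J,\ \det g=1\}\cong SU(2,2).$$

### 5.2. Controllability

A *control* is a smooth path $[0,\tau]\to\Omega$, with any $\tau>0$, that equals $(0,0,0,1)$ near both ends. Its *propagator* is $U(\tau)$, where $U(0)=1$.

**Lemma 6.** *Every element of $\mathcal G$ is the propagator of a control.*

*Proof.* We use periodic flows to reverse time, a standard device in control theory [JS].

Fix $\nu\in(1,1+\varepsilon)$. Since $B(\nu,0,0,0)^2=1-\nu^2<0$, this matrix generates a periodic group. For small $\vartheta>0$, each of the following matrices is diagonalizable, with spectrum contained in $\{\pm i\omega_+,\pm i\omega_-\}$:
$$\begin{aligned}
B(\nu,\vartheta,0,0):&\quad \omega_\pm=\sqrt{(\nu\pm\vartheta)^2-1},\\
B(\nu,0,\vartheta,0):&\quad \omega_\pm=\sqrt{\nu^2-1}\pm\vartheta,\\
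B(\nu,0,0,\vartheta):&\quad \omega_\pm=\sqrt{\nu^2-(1\pm\vartheta)^2}.
\end{aligned}$$
For the first and third, square the matrix. For the second, note that $\sigma_1\otimes1$ commutes with $B(\nu,0,0,0)$.

In each case $\omega_+/\omega_-$ is continuous in $\vartheta$ and equals $1$ only at $\vartheta=0$. In each case, choose a small $\vartheta>0$ that makes this ratio rational. Add $B(\nu,0,0,0)$ and $B(\nu',0,0,0)$ for a second value $\nu'\in(1,1+\varepsilon)$. We obtain five matrices $B_1,\dots,B_5$, with parameters in $\Omega$, that generate periodic groups.

Their complex span contains
$$1\otimes\sigma_3,\quad1\otimes\sigma_1,\quad\sigma_1\otimes1,\quad\sigma_3\otimes1,\quad\sigma_1\otimes\sigma_1 .$$
Brackets of the first four give all $1\otimes\sigma_j$ and $\sigma_j\otimes1$. Repeated brackets of these with the fifth give all $\sigma_j\otimes\sigma_k$. So the real Lie algebra generated by the $B_i$ has dimension at least $15$, and it is the Lie algebra of $\mathcal G$.

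A connected Lie group is generated by the one-parameter subgroups of any set generating its Lie algebra [JS]. By periodicity, $\mathcal G$ is thus covered by the images of the countably many maps
$$F(s)=e^{-s_NB_{i_N}}\cdots e^{-s_1B_{i_1}},\qquad s\in(0,\infty)^N .$$

It remains to smooth the switches. The propagators of controls form a semigroup $\mathcal S$. Inserting short smooth transitions in $\Omega$ replaces $F$ by a map
$$h_Ne^{-s_NB_{i_N}}h_{N-1}\cdots h_1e^{-s_1B_{i_1}}h_0$$
with values in $\mathcal S$. The $h_i\in\mathcal G$ are independent of $s$ and as close to $1$ as we wish. Hence $\mathcal S$ is dense.

By Sard's theorem, some $F$ is a submersion at some point. This persists for $h_i$ near $1$, so $\mathcal S$ contains a nonempty open set $O$. For any $g\in\mathcal G$, the open set $gO^{-1}$ meets $\mathcal S$. Hence $g\in\mathcal S$. ∎

### 5.3. The potential

Put
$$B_*=B(0,0,0,1),\qquad p=\tfrac1{\sqrt2}(e_1\otimes e_1+e_2\otimes e_2),\qquad \zeta=e_1\otimes e_2 .$$
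The matrix $B_*$ is Hermitian, has norm $2$, and anticommutes with $J$. Also
$$B_*p=0,\qquad Jp=p,\qquad B_*\zeta=-2\zeta .$$
The stabilizer of $p$ in $\mathcal G$ is a copy of $SU(1,2)$. It is closed under adjoints and acts irreducibly on $p^\perp$. So it contains $g_0,g_1,g_2$ such that the vectors $\zeta_j=g_j^*\zeta$ span $p^\perp$. Extend $g_j$ and $\zeta_j$ to all $j\ge0$ with period $3$.

Use the parameters $(0,0,0,1)$ for $t\le t_0:=1$. Given $t_j$, put $s_j=t_j/3$. Define the interval $I_j=[t_j,t_{j+1}]$, and the potential on it, by five consecutive steps:

1. a control with propagator $g_j$;
2. the constant $(0,0,0,1)$ for time $s_j$;
3. a control with propagator $J\in\mathcal G$;
4. the constant $(0,0,0,1)$ for time $s_j$;
5. a control with propagator $g_j^{-1}J$.

Only finitely many controls are needed, and we fix them once. The coefficients are then smooth in $t$ with all derivatives bounded. This gives the estimates on $V$ in the theorem.

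Let $U'=-BU$ with $U(t_0)=1$. Since $e^{-sB_*}Je^{-sB_*}=J$, we have $U(t_j)=1$ for every $j$. The solution $u_*=Up$ is bounded, because it equals $p$ at the start of each step and throughout steps 2 and 4. Thus
$$\chi u_*\in D_{\max},\qquad [u_*,u_*]=1 .$$

We claim that, uniformly in $j$ and $y\in\mathbb C^4$,
$$\int_{I_j}e^{-t}|U|^2dt\le c,\qquad |\langle\zeta_j,y\rangle|^2\le c\int_{I_j}e^{-t}|Uy|^2dt. \tag{10}$$
Steps 1 and 5 have bounded length, and $U$ is bounded on them. At time $s$ into step 2, $e^{-t}|U|^2\le ce^{-3(s_j-s)}$. Step 3 has bounded length, and there $|U|\le ce^{2s_j}$ and $t\ge4s_j$. At time $s$ into step 4, $U=Je^{-(s_j-s)B_*}g_j$, so $e^{-t}|U|^2\le ce^{-5s}$. This proves the first bound.

In step 2 we also have $\langle\zeta,Uy\rangle=e^{2s}\langle\zeta_j,y\rangle$. Hence
$$e^{-t}|Uy|^2\ge c^{-1}e^{-3(s_j-s)}|\langle\zeta_j,y\rangle|^2 .$$
Since $s_j\ge1/3$, integration proves the second bound.

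### 5.4. The flux has rank one

Let $v\in D_{\max}$ belong to the block, and write $v=Uy$. Then $y'=U^{-1}Lv$, and $|U^{-1}|=|U|$ because $U^{-1}=JU^*J$. By (2),
$$d_j^2:=\int_{I_j}\big(e^{-t}|v|^2+e^t|Lv|^2\big)dt\longrightarrow0 .$$
Put $y_j=y(t_j)=v(t_j)$. Cauchy–Schwarz and the first bound in (10) give
$$\sup_{t\in I_j}|y(t)-y_j|\le cd_j .$$
Now write $Uy_j=v-U(y-y_j)$. The two bounds in (10) give $|\langle\zeta_j,y_j\rangle|\le cd_j$.

Since $y_{j+1}-y_j\to0$, it follows that $\langle\zeta_{j+l},y_j\rangle\to0$ for $l=0,1,2$. So the component of $y_j$ in $p^\perp$ tends to zero. Also
$$\langle p,y_j\rangle=\langle u_*(t_j),Jv(t_j)\rangle\to[u_*,v].$$
Therefore
$$[v,v]=\lim_j\langle y_j,Jy_j\rangle=\big|[u_*,v]\big|^2 .$$
The flux on each block thus has signature $(1,0)$. The two blocks give $(n_+,n_-)=(2,0)$. ∎

*Remark.* For the critical potential $A=-iJ\beta$, the constant solution $u=p$ gives $\chi p\in D_{\rm fin}$ with flux $1$. So $H$ need not be symmetric on $D_{\rm fin}$ without the extra hypotheses of Theorem 4.

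## 6. Proof of Theorem 3

### 6.1. The angular operator

The operator $B=K+W$ is a bounded perturbation of $K$. It has compact resolvent, and
$$\|(B-z)^{-1}\|\le(|\operatorname{Im}z|-C)^{-1}\qquad\text{for }|\operatorname{Im}z|>C. \tag{11}$$
Each bounded vertical strip therefore contains finitely many eigenvalues. From $JBJ=-B^*$, the Riesz projections satisfy
$$JP_z=P_{-\bar z}^*J. \tag{12}$$
So the form $\langle a,Jb\rangle$ pairs the generalized eigenspaces at $z$ and $-\bar z$ nondegenerately, and all other pairs are orthogonal. In particular it is nondegenerate on $E$.

**Signature.** For $s\in[0,1]$ and $\tau>0$, consider the spectral subspace of $K+sW$ for $|\operatorname{Re}z|<\tau$. Let $\iota(s,\tau)$ be the positive index minus the negative index of the form on it.

Increasing $\tau$ adds an orthogonal nondegenerate summand that is the sum of two null subspaces. So $\iota$ does not depend on $\tau$. Given $s$, choose $\tau$ with no eigenvalue on $|\operatorname{Re}z|=\tau$. The Riesz projection is then norm continuous near $s$, and the form stays nondegenerate. So $\iota$ is locally constant in $s$. Since $\iota(0,1/2)=0$, the signature on $E$ is $(n,n)$ for some $n$.

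**Dimension.** Suppose $d=\dim E>0$. Choose an orthonormal basis $x_1,\dots,x_d$ of $E$ in which $B$ is upper triangular, with diagonal entries $z_i$. Put $K_{ij}=\langle x_i,Kx_j\rangle$ and $W_{ij}=\langle x_i,Wx_j\rangle$. Then
$$K_{ij}=-W_{ij}\quad(i>j),\qquad K_{ii}=\operatorname{Re}z_i-\operatorname{Re}W_{ii}.$$
The components of $Kx_j$ and $-Wx_j$ orthogonal to $E$ coincide. Since $(K_{ij})$ is Hermitian, we obtain
$$\sum_j\|Kx_j\|^2\le2\sum_j\|Wx_j\|^2+2\sum_j(\operatorname{Re}z_j)^2<\big(2C^2+\tfrac12\big)d .$$
The left side is at least the sum of the lowest $d$ eigenvalues of $K^2$. For $d=4l(l+1)$ that sum is $\sum_{k=1}^l8k^3=d^2/8$. It is linear between these values of $d$, so by convexity it is always at least $d^2/8$. Thus $d<16C^2+4$, that is, $n<8C^2+2$.

### 6.2. The maximal domain

Let $u\in D_{\max}$. After multiplication by $\chi$ we may assume that $u=0$ for $t\le0$. Put $f=u'+Bu$. Then $e^{-t/2}u\in X$ and $e^{t/2}f\in L^2$.

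Let $P_\pm$ be the Riesz projections for the lines $\operatorname{Re}z=\pm1/2$, and let $P_\infty=1-P-P_+-P_-$. These projections are bounded and commute with $B$, so they preserve $D_{\max}$. We treat the four components in turn.

**The component $P_\infty u$.** For $\operatorname{Re}z<-1/2$, the Laplace transform $\hat u(z)=\int_0^\infty e^{zt}u\,dt$ satisfies $(B-z)\hat u=\hat f$. The function $\hat f$ is in the Hardy space $H^2(\operatorname{Re}z<1/2)$.

The function $(B-z)^{-1}P_\infty$ is holomorphic on a strip $|\operatorname{Re}z|<1/2+\delta$, for small $\delta>0$, and is bounded there by (11). Hence $P_\infty\hat u$ extends to an element of $H^2(\operatorname{Re}z<1/2)$. By the Paley–Wiener theorem, $e^{t/2}P_\infty u\in L^2$. By (3), $P_\infty u$ represents an $H^1(\mathbb R^3)$ spinor.

**The component $Pu$.** For some $\delta>0$ we have $\|e^{sB}P\|\le ce^{(1/2-\delta)s}$ for $s\ge0$. Variation of constants gives
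$$Pu(t)=e^{-tB}a-\int_t^\infty e^{(s-t)B}Pf(s)\,ds,\qquad a=\lim_{t\to\infty}e^{tB}Pu(t).$$
Define $\Gamma u=a$. After multiplication by $e^{t/2}$, the integral is in $L^2$ by Young's inequality, and it tends to zero by Cauchy–Schwarz. This gives the asymptotics in (b). By (3), $Pu-\chi e^{-tB}a$ represents an $H^1$ spinor.

**The component $P_-u$.** The same formula holds, with some $a_-\in\operatorname{ran}P_-$. If $a_-\ne0$, then $e^{-t/2}e^{-tB}a_-$ is a nonzero exponential polynomial with purely imaginary exponents. Such a function is not in $L^2(0,\infty)$, contradicting (2). So $a_-=0$, and $P_-u$ represents an $H^1$ spinor.

**The component $P_+u$.** For every $v\in D_{\max}$, (12) and the previous case give
$$[P_+u,v]=[P_+u,P_-v]=0 .$$
Hence $P_+u\in D_{\min}$.

We have shown that
$$u-\chi e^{-tB}\Gamma u\in D_{\min}.$$
Conversely, for each $a\in E$ the function $\chi e^{-tB}a$ is in $D_{\max}$ and has boundary value $a$. By (4), $\langle e^{-tB}a,Je^{-tB}b\rangle=\langle a,Jb\rangle$. Therefore $\Gamma$ is onto and $[u,v]=\langle\Gamma u,J\Gamma v\rangle$. Nondegeneracy on $E$ gives $\ker\Gamma=D_{\min}$. Together with Sections 2 and 6.1, this proves (a) and (b).

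If $P_+=0$, the decomposition above shows that $\ker\Gamma\subset H^1$. If instead $Ba=za$ with $a\neq0$ and $\operatorname{Re}z=1/2$, then $\psi=\chi r^{z-1}a$ lies in $\ker\Gamma$, while $\psi/r\notin L^2$. By Hardy's inequality, $\psi\notin H^1$. This proves (c). ∎
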